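\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
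\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\title{Symplectic matrices induced by periodic maps of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{periodic maps, symplectic group, hermitian lattices}
\subjclass[2020]{57M60, 14H37, 11E39, 20C10}

\begin{document}
\begin{abstract}
We characterize the elements of $\Sp(2g,\ZZ)$, of any finite order, that are induced by periodic homeomorphisms of a closed surface. The criterion involves signatures, the rational canonical form, a linking form and a collection of hermitian lattices of rank one. For the branch data related to Schwarz's list it also involves the definite eigenlattices. The proof combines strong approximation with a computation of the determinants of local isometries over the group ring of a cyclic group.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
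\tableofcontents

\section{Introduction}
Surfaces are oriented and homeomorphisms preserve the orientation. A \emph{periodic map} is a homeomorphism of finite order of a closed connected surface $S$. If $S$ has genus $g\geq 2$, then a periodic map of order $n$ acts on $H_1(S,\ZZ)$ by a matrix of order $n$ in $\Sp(2g,\ZZ)$, well defined up to conjugacy.

Every symplectic matrix is induced by some homeomorphism, but a matrix of finite order need not be induced by a periodic one. In this paper we determine the matrices that are.

Fix $n\geq 2$. A \emph{type} is a tuple $\tau=(g_0;a_1,\dots,a_k)$ consisting of an integer $g_0\geq 0$ and non-zero residues $a_i\in\ZZ/n$ with sum zero. We set $c=\gcd(a_1,\dots,a_k,n)$ and require that $c=1$ if $g_0=0$. A periodic map $t$ of order $n$ has type $\tau$ if $S/\langle t\rangle$ has genus $g_0$ and the monodromies around the branch points are $t^{a_1},\dots,t^{a_k}$. By Nielsen \cite{nielsen} every type occurs and determines the map up to conjugacy. We write $L_\tau$ for $H_1(S,\ZZ)$ with its intersection form and the action of $t$.

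The classical obstruction to realizing a matrix lives over the reals. Let $\omega$ be the symplectic form on $L=\ZZ^{2g}$ and let $A\in\Sp(2g,\ZZ)$ have order $n$. Choose an $A$-invariant complex structure $J$ on $L\otimes\RR$ such that $\omega(x,Jy)$ is symmetric and positive definite. The multiplicity $\mu_A(\zeta)$ of $\zeta$ as an eigenvalue of $A$ on this complex vector space does not depend on $J$. Set $\zeta_n=\exp(2\pi i/n)$ and let $\langle\cdot\rangle$ denote the fractional part.

\begin{theorem}[\cite{chevalley-weil}]\label{cw}
If $A$ is induced by a periodic map of type $\tau$, then $\mu_A=\mu_\tau$, where
\[\mu_\tau(1)=g_0\quad\text{and}\quad \mu_\tau(\zeta_n^j)=g_0-1+\sum_{i=1}^k\Big\langle-\frac{ja_i}{n}\Big\rangle\quad\text{for } 0<j<n.\]
\end{theorem}

This invariant, or the closely related $G$-signature, was studied by Edmonds and Ewing \cite{edmonds-ewing}, Sjerve and Yang \cite{sjerve-yang-eichler} and Grieder \cite{grieder}. Over the integers the picture is clear when $n=p$ is prime. For odd $p$, Symonds \cite{symonds} described the symplectic representation in terms of the fixed point data, and Sjerve and Yang \cite{sjerve-yang} treated the realization problem in $\Sp(p-1,\ZZ)$. Gilman \cite{gilman} gave a normal form for each realizable class of prime order.

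Less is known for composite order. Catanese \cite[Thm.~4.3]{catanese} found the module structure for coverings of the sphere with two points of total ramification, and there are algorithms that compute the matrices of a given action, see \cite{broughton}. We know of no earlier characterization of the realizable classes by invariants. The difficulty is that $L$ is then glued from eigenlattices over many cyclotomic rings.

Let $m_d$ be the multiplicity of the cyclotomic polynomial $\Phi_d$ in the characteristic polynomial of $A$. For $r\geq 1$ set
\[q_r=\prod_{d\,:\,m_d=r}\Phi_d\quad\text{and}\quad R_r=\ZZ[t]/(q_r).\]
We only consider those $r$ with $q_r\neq 1$. We call $A$ \emph{standard} if, for each prime $p\mid n$, it is conjugate in $\GL(2g,\ZZ_p)$ to its rational canonical form. In this case the orthogonal projection $L_r$ of $L$ to $\ker q_r(A)\subseteq L\otimes\QQ$ is locally free of rank $r$ over $R_r$. Its top exterior power $D_r$ is a hermitian lattice of rank one. The \emph{discriminant} of $(L,A)$ consists of the lines $D_r$ together with the abelian group $L/(1-A)L$, which carries an alternating form and a linking form (see Definition~\ref{def:disc}).

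We call $\tau$ \emph{exceptional} if there is a divisor $d>2$ of $n$ such that, for every primitive $d$-th root of unity $\zeta$, one of $\mu_\tau(\zeta)$ and $\mu_\tau(\bar\zeta)$ is zero and the other is at least $2$. This forces $g_0=0$. It is the classical situation of Schwarz's list, in which an eigenspace has finite hypergeometric monodromy; see \cite{mcmullen}.

\begin{theorem}\label{main}
Let $g\geq 2$, let $A\in\Sp(2g,\ZZ)$ have order $n$ and let $\tau$ be a type that is not exceptional. Then $A$ is induced by a periodic map of type $\tau$ if and only if
\begin{enumerate}
\item $\mu_A=\mu_\tau$,
\item $A$ is standard, and
\item the discriminant of $(\ZZ^{2g},A)$ is isomorphic to that of $L_\tau$.
\end{enumerate}
\end{theorem}

For a given $A$ only finitely many types satisfy (1). The exceptional types are covered by Theorem~\ref{exceptional}. The criterion there is also necessary and sufficient, but it is less explicit: it asks that one of finitely many isometries of definite lattices extends at the primes dividing $n$.

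Comparing local and global isometries through their determinants and strong approximation goes back to Kneser \cite{kneser} and to Miranda and Morrison \cite{miranda-morrison}. Brandhorst and Hofmann \cite[\S 6]{brandhorst-hofmann} carried this out for hermitian lattices over maximal orders, using Hensel lifting and a computation of local determinant groups. We use this scheme over the non-maximal order $\ZZ[t]/(t^n-1)$.

\subsection*{An explicit criterion}
Often the group $L/(1-A)L$ can be dispensed with. Set $h_\zeta(x,y)=\sum_{j=0}^{n-1}\omega(x,A^jy)\zeta^j$. For a root $\zeta$ of $q_r$ we extend it to $D_r$ by $h_\zeta(x_1\wedge\dots\wedge x_r,\,y_1\wedge\dots\wedge y_r)=\det(h_\zeta(x_i,y_j))$.

\begin{theorem}\label{explicit}
In Theorem~\ref{main} suppose that $4\nmid n$ and $c=1$. Then condition \textup{(3)} can be replaced by the following one. Each $D_r$ has a generator $e_r$ such that, for all roots $\zeta$ of $q_r$,
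\begin{equation}\label{eq:cyclo}
|h_\zeta(e_r,e_r)|=
\begin{cases}
1&\text{if } r=2g_0,\\
|1-\zeta|^{-2}\prod_{i\,:\,\zeta^{a_i}\neq 1}|1-\zeta^{a_i}|&\text{if } r>2g_0.
\end{cases}
\end{equation}
\end{theorem}

\subsection*{Jacobians}
By the Torelli theorem, every automorphism of the polarized Jacobian of a smooth curve comes, up to sign, from an automorphism of the curve. Moreover every periodic map is holomorphic for some complex structure. Hence the fixed locus of $A$ in the Siegel upper half space contains the Jacobian of a smooth curve if and only if $A$ or $-A$ is induced by a periodic map. So Theorems~\ref{main} and~\ref{exceptional} decide which of these loci meet the Jacobian locus.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} introduces standard lattices and their discriminants. In Section~\ref{sec:surfaces} we compute what we need about $L_\tau$. Local isometries with prescribed determinants are constructed in Section~\ref{sec:tame} at all maximal ideals but one, and at the remaining dyadic one in Section~\ref{sec:dyadic}. The theorems are proved in Section~\ref{sec:global}. Section~\ref{sec:examples} gives matrices that are excluded by the linking form and by the lines $D_r$, respectively.

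\section{Preliminaries on lattices with isometry}\label{sec:prelim}

\subsection{The skew-hermitian form}
Let $\Lambda=\ZZ[t]/(t^n-1)$ with the involution $\bar t=t^{-1}$. By a \emph{lattice} we mean a $\Lambda$-module $L$, free of finite rank over $\ZZ$, with a $t$-invariant unimodular alternating form $\omega$. Isometries are $\Lambda$-linear. The form $\omega$ determines, and is determined by, the unimodular skew-hermitian form
\[h(x,y)=\sum_{j=0}^{n-1}\omega(x,t^jy)\,t^j\in\Lambda.\]
For a sesquilinear form $b$ we set $b^\dagger(x,y)=\overline{b(y,x)}$, so that $h^\dagger=-h$. An element $z$ with $\bar z=-z$ is called \emph{skew}.

The space $V=L\otimes\QQ$ is the orthogonal sum of the $V_d=\ker\Phi_d(t)$. The function $\mu$ records the dimensions $m_d$ of the $V_d$ and their signatures at all complex places. All lattices in this paper have the multiplicities of a fixed type $\tau$, that is,
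\begin{equation}\label{eq:mult}
m_1=2g_0,\qquad m_d=2g_0-2+|I_d|\ \text{ for } 1<d\mid n,\qquad\text{where } I_d=\{i : d\nmid a_i\}.
\end{equation}
Note that $|I_d|\neq 1$, and that $I_d\subseteq I_{d'}$ if $d\mid d'$. Thus the only possible index $r<m_1$ is $r=m_1-2$, and then $q_r=(t^c-1)/(t-1)$.

\subsection{Standard lattices}
The invariant factors of $t$ are the polynomials $f_j=\prod_{r\geq j}q_r$. So $L$ is standard if and only if $L\otimes\ZZ_p\cong\bigoplus_j\ZZ_p[t]/(f_j)$ for all $p$. For $p\nmid n$ this is automatic.

Let $L$ be standard and let $\fm$ be a maximal ideal of $\Lambda$ of residue characteristic $p$. Let $\OO$ be the completion of $\Lambda$ at $\fm\cap\bar\fm$ and put $M=L\otimes_\Lambda\OO$. Collecting the summands $\OO/(f_j)$ with the same annihilator gives $M=\bigoplus_r M_r$. Here $r$ runs through the indices with $\OO/(q_r)\neq 0$, the \emph{block} $M_r$ is free over $\OO/(f_r)$, and $\sum_{s\leq r}\rk M_s=r$. Let $\gamma_r$ be the product of those $\Phi_d$ with $m_d<r$ that are not units in $\OO$. It generates $\Ann_\OO(f_r)$, so $h(M,M_r)\subseteq\gamma_r\OO$.

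\begin{lemma}\label{blocks}
The form $h$ is unimodular on every sum of blocks. In particular the blocks can be chosen pairwise orthogonal, without changing one given sum of blocks.
\end{lemma}
\begin{proof}
Each block is isomorphic to its dual, because $\ZZ_p[t]/(f_r)$ is. Different blocks have no indecomposable summand in common, so homomorphisms between them lie in the radical of the module category. Hence the diagonal components of the isomorphism $M\to M^*$ given by $h$ are isomorphisms, and the same follows for sums of blocks. The orthogonal complement of a sum of blocks is isomorphic to the sum of the other blocks. Now use induction.
\end{proof}

From now on the blocks are orthogonal. On $M_r$ the form $h/\gamma_r$ has an invertible Gram matrix over $\OO/(f_r)$. Its reduction modulo $\rad\OO$ is the \emph{residual form} of the block.

\subsection{Discriminants}
We equip the invertible $R_r$-module $D_r=\bigwedge^rL_r$ with the form $\det(h(x_i,y_j))$, which has values in $R_r\otimes\QQ$. Let $L'$ be a second standard lattice; objects attached to it are marked with a prime. A module isomorphism $\varphi\colon M\to M'$ induces isomorphisms $\det_r\varphi\colon D_r\otimes\OO\to D_r'\otimes\OO$. If $\varphi=\bigoplus\varphi_s$ is an automorphism of $M$ that preserves the blocks, then
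\begin{equation}\label{eq:det}
{\det}_r\varphi=\prod_{s\leq r}\det\varphi_s\quad\text{in } \OO/(q_r).
\end{equation}
We call an element $v\bar v$ with $v$ a unit a \emph{norm}.

\begin{lemma}\label{ratio}
Suppose that $D_r$ and $D_r'$ are isometric, and let $\varphi\colon M\to M'$ be a module isomorphism. Then the Gram determinants of $\varphi^*h'$ and $h$ on $L_r\otimes\OO$ differ by a norm of $\OO/(q_r)$.
\end{lemma}
\begin{proof}
The map $\det_r\varphi$ is a unit multiple of an isometry.
\end{proof}

Let $C=L/(1-t)L$ and let $T$ be its torsion subgroup. Evaluating $h$ at $t=1$ gives an alternating form $\omega_C$ on $C$ with radical $T$. The elements of $T$ are represented in $(1-t)V$, where $1-t$ is invertible. The \emph{linking form} on $T$ is the symmetric form
\[\lambda(x,y)=\omega\big((1-t)^{-1}x,y\big)\in\QQ/\ZZ.\]

\begin{lemma}\label{descent}
An isomorphism $\iota\colon C\to C'$ that preserves $\omega_C$ induces isomorphisms $\iota_r\colon L_r/(1-t)L_r\to L_r'/(1-t)L_r'$ for all $r$.
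\end{lemma}
\begin{proof}
Over $\ZZ_p$ the surjection $C\to L_r/(1-t)L_r$ is the natural map
\[\bigoplus_j\ZZ_p/(f_j(1))\to\bigoplus_{j\leq r}\ZZ_p/(q_r(1)).\]
If $r\geq m_1$, its kernel is the sum of $q_r(1)C$ and the $f_{r+1}(1)$-torsion of $C$. Let $r=m_1-2$. Then $q_r(1)=c$, and $h$ is unimodular on the first $r$ summands, which are free. If one argument lies in another summand, the value of $h$ is divisible by $q_r$. So the kernel is the radical of $\omega_C$ modulo $c$. Both descriptions are preserved by $\iota$.
\end{proof}

\begin{definition}\label{def:disc}
The \emph{discriminant} of a standard lattice is the collection $((D_r)_r,C,\omega_C,\lambda)$. An \emph{isomorphism of discriminants} consists of isometries $\delta_r\colon D_r\to D_r'$ and an isomorphism $\iota\colon C\to C'$ preserving $\omega_C$ and $\lambda$, such that $\delta_r\equiv\bigwedge^r\iota_r \bmod (1-t)$ for all $r$.
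\end{definition}

The Pfaffians of $\omega$ on $V_1$, of $\omega$ on $V_2$ and of $\omega_C$ modulo $c$ define maps
\[\Pf_+\colon D_{m_1}\to\QQ,\qquad \Pf_-\colon D_{m_2}\to\QQ,\qquad \Pf_c\colon D_{m_1-2}\to\ZZ/c,\]
whenever these lines occur. They are $\Lambda$-linear if $t$ acts on the targets by $1$, $-1$ and $1$, respectively, and $\Pf_c$ is surjective. A family $\delta=(\delta_r)$ of isometries $D_r\to D_r'$ is \emph{oriented} if it preserves the three Pfaffians. Any family of isometries preserves $\Pf_\pm$ up to sign. The determinants of a local or global isometry preserve all Pfaffians, and an isomorphism of discriminants preserves $\Pf_+$ and $\Pf_c$.

\section{Surfaces with a periodic map}\label{sec:surfaces}

\subsection{A presentation}
Let $\pi\colon S\to\Sigma$ be the covering of type $\tau$ and put $t_i=t^{a_i}$. Let $\Sigma^\circ$ be the complement in $\Sigma$ of a small open disc without branch points, and choose a base point $*$ on its boundary. Take standard generators $\alpha_j,\beta_j$ for the handles and loops $x_i$ around the branch points. If $g_0>0$, then by Nielsen's theorem we may assume that the monodromy is $t$ along $\alpha_1$ and trivial along the other handle generators. Lifting the generators gives
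\[W:=H_1(\pi^{-1}\Sigma^\circ,\pi^{-1}(*))=\bigoplus_{j=1}^{g_0}(\Lambda\alpha_j\oplus\Lambda\beta_j)\oplus\bigoplus_{i=1}^k\Lambda x_i.\]
The $\alpha_j$ and $\beta_j$ are free generators. The boundary map $\partial\colon W\to\Lambda$ has image $(t-1)\Lambda$. It sends $\alpha_1$ to $t-1$, kills the other handle generators, and maps $\Lambda x_i$ isomorphically onto $(t_i-1)\Lambda$ via $x_i\mapsto t_i-1$. The boundary of $\Sigma^\circ$ lifts to
\[w=(t-1)\beta_1+y,\qquad\text{where } y=\sum_i t_1\cdots t_{i-1}x_i.\]
For $g_0=0$ the first term is omitted. We obtain $L_\tau=\ker\partial/\Lambda w$. Let $Z\subseteq L_\tau$ be the image of $\ker\partial\cap\bigoplus_i\Lambda x_i$. It is the image of $H_1(\pi^{-1}U)$ for a disc $U$ that contains the branch points.

\begin{lemma}\label{standard}
The lattice $L_\tau$ is standard. At each $\fm$ the blocks $M_r$ with $r>m_1$ can be chosen inside $Z\otimes\OO$.
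\end{lemma}
\begin{proof}
We work over the completion $\Lambda_\fm$. The $\Phi_d$ in $\fm$ have indices $d',d'p,d'p^2,\dots$ for some $d'$, so the ideals $(t^a-1)$ of $\Lambda_\fm$ are totally ordered. Number the branch points so that $(t_1-1)\supseteq(t_2-1)\supseteq\cdots$. Since $\sum a_i=0$, the first two ideals are equal. If $k=0$, we put $t_1=t_2=1$ and $x_1=x_2=0$.

For $i\geq 2$ write $t_i-1=\xi_i(t_1-1)$ and set $y_i=x_i-\xi_ix_1$. Then $y_i$ has the same annihilator as $x_i$, and the kernel of $\partial$ on $\bigoplus_i\Lambda_\fm x_i$ is $\bigoplus_{i\geq2}\Lambda_\fm y_i$. We have $y=\sum_{i\geq 2}t_1\cdots t_{i-1}y_i$, so $y$ can replace $y_2$ in this direct sum. If $g_0=0$, it follows that $L_\tau\otimes\Lambda_\fm=\bigoplus_{i\geq 3}\Lambda_\fm y_i$.

Let $g_0>0$. Choose $b\mid n$ with $(t^b-1)=(t_1-1)$ and set $f=(t-1)(t^n-1)/(t^b-1)$. The kernel of $\partial$ on $\Lambda_\fm\alpha_1\oplus\Lambda_\fm x_1$ is isomorphic to the ideal generated by $(t^b-1)/(t-1)$, hence to $\Lambda_\fm/(f)$. The module $(\Lambda_\fm\beta_1\oplus\Lambda_\fm y)/\Lambda_\fm w$ is isomorphic to $\Lambda_\fm/(f)$ as well. Therefore
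\[L_\tau\otimes\Lambda_\fm\cong\Lambda_\fm^{2g_0-2}\oplus(\Lambda_\fm/(f))^2\oplus\bigoplus_{i\geq 3}\Lambda_\fm y_i.\]
In both cases the annihilators of the cyclic summands form an increasing chain and are generated by divisors of $t^n-1$. Comparing multiplicities shows that they are the ideals $(f_j)$. The summands with $j>m_1$ are the $\Lambda_\fm y_i$, so the second claim follows from Lemma~\ref{blocks}.
\end{proof}

\begin{lemma}\label{disceven}
For $x\in Z\otimes\ZZ_2$ we have $h(x,x)=z-\bar z$ for some $z\in(t^c-1)\Lambda\otimes\ZZ_2$.
\end{lemma}
\begin{proof}
The preimage $\pi^{-1}U$ has $c$ components, which $t$ permutes cyclically. If $u$ and $v$ are cycles in the same component, then $h(u,v)$ is a polynomial in $t^c$. Its value at $1$ is the intersection number of $\pi_*u$ and $\pi_*v$ in $U$, which is zero. So $h(u,v)\in(t^c-1)\Lambda$. The skew element $h(u,u)$ is a combination of the $t^{cj}-t^{-cj}=(t^{cj}-1)-\overline{(t^{cj}-1)}$. Since the cycles in one component generate $Z$ over $\Lambda$, the claim follows by sesquilinearity.
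\end{proof}

\subsection{The determinant lines}

\begin{proposition}\label{lines}
If $c=1$, then each line $D_r$ of $L_\tau$ has a generator satisfying \eqref{eq:cyclo}.
\end{proposition}
\begin{proof}
Since $c=1$, we may take the monodromy to be trivial along all handles. Then $L_\tau$ is the orthogonal sum of $g_0$ hyperbolic planes over $\Lambda$ and the lattice of type $(0;a_1,\dots,a_k)$. So we may assume that $g_0=0$.

Two cyclotomic polynomials are comaximal unless one index divides the other. By \eqref{eq:mult}, the ring $R_r$ is therefore a product of rings $R=\ZZ[t]/(q)$ such that $I=I_d$ is the same set for all $\Phi_d\mid q$. It is enough to find a generator over each $R$.

The projection of $W$ to the kernel of $q$ in $W\otimes\QQ$ is the free module $R^I$ on the $x_i$ with $i\in I$. The map $\partial'=\partial/(t-1)\colon R^I\to R$ is surjective. If $x\in W$ projects into $\ker\partial'$, then $\partial x\in(t-1)\Lambda\cap q\Lambda=\partial(qW)$. So $\ker\partial$ projects onto $\ker\partial'$, and $L_r\otimes R=\ker\partial'/Rw$. The coordinates of $w$ are units. Choose $v$ with $\partial'v=1$. Then the equation $w\wedge e\wedge v=\bigwedge_{i\in I}x_i$ defines a generator $e$ of $D_r\otimes R$.

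Let $q(\zeta)=0$ and let $Y$ be the sphere with discs around the points of $I$ removed. We use homology with coefficients in the local system $\CC_\zeta$. It is concentrated in degree one, we have $H_1(Y)=H_1(Y,\partial Y)=L_\tau\otimes_\Lambda\CC_\zeta$, and the intersection pairing is $h_\zeta$. The cells of $Y$ and of $(Y,\partial Y)$ determine volume elements $\nu$ and $\nu'$ on this space, up to factors of modulus one. Duality of Reidemeister torsion \cite{milnor-duality} gives $|h_\zeta(\nu,\nu')|=1$. The chain complex of the $i$-th boundary circle is multiplication by $\zeta^{a_i}-1$. So multiplicativity of torsion \cite[\S3]{milnor-whitehead} gives $\nu=\prod_{i\in I}(\zeta^{a_i}-1)\,\nu'$. Finally $Y$ has the simple homotopy type of the presentation complex with chain complex $\CC\xrightarrow{w}\CC^I\xrightarrow{\partial}\CC$, whence $\nu=(\zeta-1)e$. Together these formulas give \eqref{eq:cyclo}.
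\end{proof}

\section{Determinants of local isometries}\label{sec:tame}
In this section $L$ and $L'$ are standard lattices. We call $\fm=(2,1-t)$ the \emph{dyadic} ideal and all other maximal ideals \emph{tame}. If $\fm$ is tame, then either $t-\bar t$ is a unit in $\OO$, or $\fm=(p,t\mp1)$ with $p$ odd. Accordingly $\theta=t/(t-\bar t)$ or $\theta=1/2$ is an element of $\OO$ with $\theta+\bar\theta=1$. At the dyadic ideal we have $\OO=\ZZ_2[t]/(t^N-1)$, where $N$ is the $2$-part of $n$, and the next lemma takes the place of $\theta$.

\begin{lemma}\label{skew}
Let $\fm$ be dyadic, $\gamma$ a monic proper divisor of $t^N-1$ and $b\in\OO$ skew.
\begin{enumerate}
\item If $b\in\gamma\fm$, or if $\gamma=t-1$, then $b=z-\bar z$ with $z\in\gamma\OO$.
\item If $\gamma=t^{2^i}-1$ and $b\in(1-t)\gamma\OO$, then $b=z-\bar z$ with $z\in(1-t)\gamma\OO$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first work in $\ZZ_2[t,t^{-1}]$. Let $\Gamma$ be a product of cyclotomic polynomials, of degree $\ell$. Then $\bar\Gamma=\kappa t^{-\ell}\Gamma$, where $\kappa=-1$ if $\Gamma$ vanishes to odd order at $1$ and $\kappa=1$ otherwise. If $\Gamma u$ is skew, the coefficients of $u$ satisfy $u_j=-\kappa u_{-\ell-j}$. With $z=\Gamma\sum_{j>-\ell/2}u_jt^j$ we get
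\[\Gamma u=z-\bar z+u_{-\ell/2}\,t^{-\ell/2}\Gamma.\]
The last term occurs only if $\ell$ is even and $\kappa=-1$. In that case $t^{-\ell/2}\Gamma$ is skew and $u_{-\ell/2}\equiv u(1)\bmod 2$. So if $u(1)$ is even, this term can be absorbed into $z$.

We may assume that $N\geq 2$. The coefficients of $1$ and $t^{N/2}$ in $b$ vanish, so $b$ lifts to a skew Laurent polynomial. In all cases the lift has the form $\gamma u$. In (1) either $u(1)$ is even or $\gamma$ has odd degree, and we take $\Gamma=\gamma$. In (2) let $f=(t^N-1)/\gamma$. Then $f(1)$ divides $u(1)$. After subtracting a multiple of the skew polynomial $t^{-N/2}\gamma f$, which is zero in $\OO$, we have $u(1)=0$. Now take $\Gamma=(t-1)\gamma$, for which $\kappa=1$.
\end{proof}

\begin{lemma}\label{vbar}
Let $\fm$ be arbitrary and let units $v_r\in\OO/(q_r)$ be given. Then $M$ has an isometry $\varphi$ with $\det_r\varphi=v_r/\bar v_r$ for all $r$.
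\end{lemma}
\begin{proof}
By \eqref{eq:det} it suffices to find, for each unit $v$ of $\OO/(f_r)$, an isometry of $M_r$ of determinant $v/\bar v$. If $M_r$ has an orthogonal summand of rank one, multiply this summand by $v/\bar v$.

Otherwise the residual form is alternating, so $\OO$ is local with residue field $\FF_p$. Then $M_r$ has an orthogonal summand $P$ with a basis $x_1,x_2$ such that $h(x_i,x_i)\in\gamma_r\fm$. Write $h(x_i,x_i)=z_i-\bar z_i$ with $z_i\in\gamma_r\OO$. For odd $p$ we take $z_i=h(x_i,x_i)/2$, and for $p=2$ we use Lemma~\ref{skew}. Let $b$ be the sesquilinear form on $P$ with Gram matrix
\[\begin{pmatrix}z_1&h(x_1,x_2)\\0&z_2\end{pmatrix}.\]
Then $h=b-b^\dagger$. So the endomorphism $a$ of $P$ defined by $b(x,y)=h(ax,y)$ satisfies $a+a^*=1$, where $*$ denotes the adjoint. From the Gram matrices we see that $\Tr a\equiv 1\bmod\fm$, and that $\det a\in\fm$ if $p$ is odd. Therefore the equation
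\[\det(1+\xi a)=1+\xi\Tr a+\xi^2\det a=v\]
has the simple root $\xi=v-1$ modulo $\fm$, and so it has a solution $\xi$. The automorphism $u=1+\xi a$ commutes with $u^*$. Hence $u(u^*)^{-1}$ is an isometry of $P$, and its determinant is $v/\bar v$.
\end{proof}

\begin{proposition}\label{tame}
Let $\fm$ be tame and let $\delta_r\colon D_r\to D_r'$ be an oriented family of isometries. Then there is an isometry $\varphi\colon M\to M'$ with $\det_r\varphi=\delta_r$ for all $r$.
\end{proposition}
\begin{proof}
We first compare the residual forms. If $t-\bar t$ is a unit, they are, up to a scalar, hermitian forms over a quadratic \'etale algebra over a finite field. Such forms are determined by their rank.

Let $\fm=(p,t-\epsilon)$ with $\epsilon=\pm1$, and let $m$ be the multiplicity of the eigenvalue $\epsilon$. We have $\bar\gamma_r\equiv-\gamma_r\bmod\gamma_r\fm$ if $t-\epsilon$ divides $\gamma_r$, and $\bar\gamma_r\equiv\gamma_r$ otherwise. So the residual form of $M_r$ is symmetric for $r>m$ and alternating for $r\leq m$. Norms reduce to squares in $\FF_p$. By Lemma~\ref{ratio} and induction on $r$, the residual forms of $M_r$ and $M_r'$ have the same determinant up to squares. So they are isometric in this case too.

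We may thus identify $M'$ with $M$, block by block, so that $h'(x,y)=h((1+b)x,y)$ with $b=b^*\in(\rad\OO)\End(M)$. Iteration gives a self-adjoint solution $y$ of $y+\theta\bar\theta y^2=b$ in the same ideal. Then $(1+\theta y)^*(1+\theta y)=1+b$. Hence there is an isometry $\varphi\colon M\to M'$.

Write $\delta_r=u_r\det_r\varphi$ with $u_r\in\OO/(q_r)$, so that $u_r\bar u_r=1$. For any $\alpha$ the element $v=\alpha+u_r\bar\alpha$ satisfies $v=u_r\bar v$. By Lemma~\ref{vbar} we are done if $v$ can be made a unit. If $t-\bar t$ is a unit, Hilbert's Theorem 90 gives a unit $v_0$ with $u_r\equiv v_0/\bar v_0\bmod\rad\OO$, and we take $\alpha=\theta v_0$.

In the other case $u_r\equiv\pm1\bmod\fm$. For $r\leq m$ the sign is $+$. Indeed, by \eqref{eq:mult} such an $r$ equals $m$, or $\epsilon=1$ and $r=m_1-2$, and both $\delta_r$ and $\det_r\varphi$ preserve the corresponding Pfaffian. A block with $r>m$ has an orthogonal summand of rank one, and hence an isometry of determinant $-1$. By \eqref{eq:det} we can use these isometries, in increasing order of $r$, to achieve $u_r\equiv1$ for all $r$. Now take $\alpha=1$.
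\end{proof}

\section{The dyadic ideal}\label{sec:dyadic}
Let $\fm=(2,1-t)$ and $\OO=\ZZ_2[t]/(t^N-1)$, and let $2^s$ be the $2$-part of $c$. By \eqref{eq:mult} there are three kinds of blocks:
\begin{enumerate}
\item[(a)] $r\leq m_1$ and $\gamma_r=1$;
\item[(b)] $r=m_1$, $s\geq 1$, $\gamma_r=(t^{2^s}-1)/(t-1)$ and $\rk M_r=2$;
\item[(c)] $r>m_1$ and $\gamma_r=t^{2^i}-1$ with $2^s\leq 2^i<N$.
\end{enumerate}
The residual forms are symmetric bilinear forms over $\FF_2$. We call a block \emph{even} if its residual form is alternating, and \emph{odd} otherwise. If $z\in\gamma_r\OO$, then $z-\bar z\in\gamma_r\fm$. Together with Lemma~\ref{skew}\,(1) and the vanishing of $h(x,x)$ at $t=1$, this shows that an odd block is of kind (c) with $i\geq 1$.

\subsection{Lifting isometries}
Let $P=\bigoplus_j\OO x_j$ be a sum of blocks, where $x_j$ has annihilator $(f_j)$. A form $h'$ on $P$ is \emph{close} to $h$ if $h'-h=(1-t)b-((1-t)b)^\dagger$ for some sesquilinear form $b$. For a skew-hermitian $h'$ this holds as soon as the difference $\beta=h'-h$ satisfies
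\begin{equation}\label{eq:close}
\beta(x_i,x_j)\in(1-t)\Ann(f_j)\ \text{ for } i<j,\qquad \beta(x_j,x_j)=z_j-\bar z_j\ \text{ with } z_j\in(1-t)\Ann(f_j).
\end{equation}
Fix an orthogonal summand of rank one in each odd block. For a set $X$ of odd blocks, let $h_X$ be the form obtained from $h$ by multiplying it by $1+(2-t-\bar t)$ on the chosen summands of the blocks in $X$.

\begin{lemma}\label{hensel}
If $h'$ is close to $h$, then there are a set $X$ of odd blocks and $\psi\in1+(1-t)\End(P)$ such that $h'(x,y)=h_X(\psi x,\psi y)$.
\end{lemma}
\begin{proof}
Let $E=\End(P)$ and set $u(a)=1+(1-t)a+((1-t)a)^*$ for $a\in E$. By assumption $h'(x,y)=h(u(a)x,y)$ for some $a$. A direct calculation gives
\[(1+(1-t)y)^*(1+(1-t)y)=u(y+y^*y)\quad\text{and}\quad u(a+b+\bar tb^*)=u(a).\]

Suppose first that
\begin{equation}\label{eq:res}
a\equiv y+y^*y+b+b^*\mod\rad E\qquad\text{for some } y,b\in E.
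\end{equation}
With $\psi_0=1+(1-t)y$ we get $(\psi_0^*)^{-1}u(a)\psi_0^{-1}=u(a_1)$ for some $a_1\in\rad E$. Iteration gives a solution of $y_1=a_1-y_1^*y_1$ in $\rad E$. Then $\psi=(1+(1-t)y_1)\psi_0$ satisfies $\psi^*\psi=u(a)$, which is the claim with $X=\emptyset$.

The ring $E/\rad E$ is the product of the rings $\End(M_r/\fm M_r)$, so \eqref{eq:res} can be tested block by block. Let $B$ be the residual form of a block. Let $\nu$ be its characteristic vector, so that $B(x,x)=B(x,\nu)$ for all $x$. An endomorphism $a'$ has the form $b+b^*$ if and only if $B(a'x,x)=0$ for all $x$. Hence \eqref{eq:res} asks for a $y$ with
\[B(ax,x)=B(yx,x)+B(yx,yx)=B(yx,x+\nu)\quad\text{for all } x.\]
If $\nu=0$, take $y=a$. Otherwise choose coordinates $\xi_i$ in which $\nu$ is the first basis vector. As $y$ varies, the right hand side runs through a space of functions that contains all $\xi_i\xi_j$ with $j\neq 1$. So a solution exists whenever $B(a\nu,\nu)=0$.

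In general let $X$ be the set of blocks with $B(a\nu,\nu)=1$; these are odd. Let $a_0$ be the orthogonal projection onto the sum of their chosen summands. Then $h_X(x,y)=h(u(a_0)x,y)$, and $B(a_0\nu,\nu)=1$ exactly for the blocks in $X$. The form $h_X$ has the same residual forms as $h$. The form $h'$ is close to it, with $a$ replaced by $u(a_0)^{-1}(a-a_0)\equiv a-a_0$. So the first case applies to $h_X$.
\end{proof}

\begin{lemma}\label{norms}
Let $\zeta$ be a root of unity of order $2^j\geq4$, and let $\fp=(2-\zeta-\bar\zeta)$ be the maximal ideal of $\ZZ_2[\zeta+\bar\zeta]$. Then all norms of $\ZZ_2[\zeta]$ lie in $1+\fp^2$.
\end{lemma}
\begin{proof}
Write $\Tr z=z+\bar z$. A unit has the form $1+(1-\zeta)y$, and its norm is $1+\Tr((1-\zeta)(y+y\bar y))$. The residue field is $\FF_2$, so $y+y\bar y\in(1-\zeta)$ and $\Tr\ZZ_2[\zeta]\subseteq\fp$. It remains to note that $(1-\zeta)^2\ZZ_2[\zeta]=\fp\ZZ_2[\zeta]$.
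\end{proof}

\begin{proposition}\label{dyadic1}
Let $L=L_\tau$ and let $L'$ be a standard lattice with $D_r'\cong D_r$ for all $r$. Then every isometry $\iota\colon T\otimes\ZZ_2\to T'\otimes\ZZ_2$ of linking forms is induced by an isometry $M\to M'$.
\end{proposition}
\begin{proof}
Let $P$ be the sum of the blocks of kind (c). By Lemma~\ref{standard} we may assume that $P\subseteq Z\otimes\OO$. We have $T\otimes\ZZ_2=P/(1-t)P$. Every homomorphism $\ZZ_2/(f_i(1))\to\ZZ_2/(f_j(1))$ with $i,j>m_1$ lifts to a homomorphism $\OO/(f_i)\to\OO/(f_j)$. So $\iota$ lifts to a map $P\to P'$, which is an isomorphism by Nakayama's lemma. We use it to view $h'$ as a form on $P$.

We claim that $h'$ is close to $h$ on $P$. Let $i\leq j$, let $\gamma=t^{2^l}-1$ generate $\Ann(f_j)$ and write $h(x_i,x_j)=\gamma u$. Then $h((1-t)^{-1}x_i,x_j)$ is the unique solution $z$ of $(1-t)z=\gamma u$ with $z(1)=0$, namely
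\[z=-\frac{\gamma}{t-1}\,u+\frac{2^lu(1)}{N}\,(1+t+\dots+t^{N-1}).\]
Hence $\lambda(x_i,x_j)=2^lu(1)/n$ in $\QQ_2/\ZZ_2$. So the linking form determines $u$ modulo $(1-t,f_j)$, and $(h'-h)(x_i,x_j)\in(1-t)\gamma\OO$. Lemma~\ref{skew}\,(2) now gives \eqref{eq:close}, which proves the claim.

Next consider a block of kind (a) or (b). The value of $h/\gamma_r$ at $t=1$ is a unimodular alternating form over $\ZZ_2$. So we can identify $M_r'$ with $M_r$ in such a way that $h'-h$ has values in $(1-t)\gamma_r\OO$. In case (a) the two forms are close by Lemma~\ref{skew}\,(1), and hence isometric by Lemma~\ref{hensel}. In case (b) with $2^s=N$ they are equal.

Consider case (b) with $2^s<N$, and set $Q(x)=h(x,x)/(t^{2^s}-1)\bmod\fm$. Since $\bar\gamma_r=t^{1-2^s}\gamma_r$ and $2^s-1$ is odd, we have $(\gamma_ru-\overline{\gamma_ru})/(t^{2^s}-1)\equiv u\bmod\fm$. Thus $Q$ is a quadratic refinement of the residual form on $\FF_2^2$. Define $Q'$ in the same way. Suppose that $Q$ and $Q'$ have the same Arf invariant. After changing the identification by an element of $\mathrm{SL}_2(\ZZ_2)$ we have $Q=Q'$. Then Lemma~\ref{skew}\,(1), applied with $\gamma=t^{2^s}-1$, shows that the forms are close, and Lemma~\ref{hensel} shows that they are isometric.

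To compare the Arf invariants, let $\zeta$ have order $2^{s+1}$. For a basis $x_1,x_2$ of the block write $h_{ij}=h(x_i,x_j)(\zeta)$. The Gram determinant at $\zeta$ is
\[h_{12}\bar h_{12}\,(1+\eta),\qquad\text{where }\eta=\frac{h_{11}h_{22}}{h_{12}\bar h_{12}},\]
and $h_{12}/\gamma_r(\zeta)$ is a unit. The element $\eta$ is real and divisible by $(1-\zeta)^2$. It generates $\fp$ if the Arf invariant $Q(x_1)Q(x_2)$ is $1$, and it lies in $\fp^2$ otherwise. At most two other blocks are non-zero at $\zeta$: one of kind (a), and one of kind (c) with $\gamma=t^{2^s}-1$. The latter is even by Lemma~\ref{disceven}. Since $h$ and $h'$ are close on it, they are isometric on it by Lemma~\ref{hensel}. So each of these two blocks contributes a norm to the ratio of the Gram determinants at $\zeta$. By Lemma~\ref{ratio}, $(1+\eta')/(1+\eta)$ is a norm, and by Lemma~\ref{norms} the Arf invariants agree. We have shown that $M_r\cong M_r'$ for all $r\leq m_1$.

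Finally apply Lemma~\ref{hensel} to $P$. Suppose that $X$ is not empty, and let $M_r$ be its member of least index. Let $\zeta$ be a root of $q_r$ of $2$-power order. Its order is at least $4$ because $M_r$ is odd. The blocks of larger index vanish at $\zeta$. So the ratio of the Gram determinants of $M'$ and $M$ at $\zeta$ is a norm times $1+(2-\zeta-\bar\zeta)$. This contradicts Lemmas~\ref{ratio} and~\ref{norms}. Hence $X=\emptyset$. As $\psi\equiv1\bmod(1-t)$, the resulting isometry $P\to P'$ induces $\iota$.
\end{proof}

\subsection{Adjusting the determinants}

\begin{lemma}\label{h90}
Let $u\in\OO/(q_r)$ satisfy $u\bar u=1$ and $u\equiv1\bmod(1-t)$. Then $u=v/\bar v$ or $u=tv/\bar v$ for some unit $v$.
\end{lemma}
\begin{proof}
Suppose that $q_r(1)\neq0$, so that $1-t$ is not a zero divisor. Write $u=1+(1-t)y$. Then $u\bar y=(1-u)/(1-\bar t)=ty$, and therefore $u(1+\bar y)=1+y$. One of $y$ and $1+y$ is a unit, and we take it as $v$.

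If $q_r(1)=0$, solve the equation modulo $q_r/(t-1)$ and lift $v$ to a unit. The equation then holds modulo $q_r$, because both sides have the value $1$ at $t=1$.
\end{proof}

\begin{proposition}\label{dyadic2}
Let $(\delta,\iota)$ be an isomorphism from the discriminant of $L=L_\tau$ to that of a standard lattice $L'$. Then there is an isometry $\varphi\colon M\to M'$ with $\det_r\varphi\in\{\delta_r,\,t^{-1}\delta_r\}$ for all $r$.
\end{proposition}
\begin{proof}
By Proposition~\ref{dyadic1} there is an isometry $\varphi$ that agrees with $\iota$ on $T\otimes\ZZ_2$. The automorphism $\iota^{-1}\varphi$ of $C\otimes\ZZ_2$ preserves $\omega_C$ and is the identity on the torsion subgroup. In particular it has determinant $1$ on the torsion-free quotient. It follows that it has determinant $1$ on $(L_r/(1-t)L_r)\otimes\ZZ_2$ for $r\geq m_1$. The same holds for $r=m_1-2$, where it preserves a unimodular alternating form. So $\delta_r=u_r\det_r\varphi$ with $u_r\bar u_r=1$ and $u_r\equiv1\bmod(1-t)$. We conclude with Lemmas~\ref{h90} and~\ref{vbar}.
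\end{proof}

\section{From local to global isometries}\label{sec:global}
We use two classical results. By Landherr's theorem \cite[Ch.~10]{scharlau}, hermitian spaces over a CM field are classified by their dimension, their determinant modulo norms from that field, and their signatures. By strong approximation \cite{kneser}, \cite[Thm.~7.12]{platonov-rapinchuk}, if $G$ is a simply connected semisimple $\QQ$-group and no $\QQ$-simple factor of $G$ is compact over $\RR$, then $G(\QQ)$ is dense in the group $G(\mathbb{A}_f)$ of finite adelic points.

Let $V^0$ be the sum of those $V_d$ with $d>2$ and $m_d\geq2$ that are definite at every complex place, and let $L^0$ be the projection of $L$ to $V^0$. For $L=L_\tau$ we have $V^0\neq0$ if and only if $\tau$ is exceptional.

\begin{proposition}\label{global}
Let $L$ and $L'$ be standard lattices with the same function $\mu$. Let $\delta_r\colon D_r\to D_r'$ and $\psi^0\colon V^0\to V'^0$ be isometries. Suppose that for every prime $p$ there is an isometry $\varphi_p\colon L\otimes\ZZ_p\to L'\otimes\ZZ_p$ that induces $\psi^0$ and all $\delta_r$. Then $L\cong L'$.
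\end{proposition}
\begin{proof}
We extend $\psi^0$ to an isometry $\psi\colon V\to V'$ that induces all $\delta_r$. Let $V_d\not\subseteq V^0$. If $d>2$, then $\delta_{m_d}$ gives an isometry of the top exterior powers of $V_d$ and $V_d'$. So $V_d\cong V_d'$ by Landherr's theorem. Rescaling one vector of an orthogonal basis by an element of norm one adjusts the determinant. If $d\leq 2$, then any symplectic isomorphism will do, since it has the same determinant as $\varphi_p$.

Let $G$ be the product, over all $V_d\not\subseteq V^0$, of the $\QQ$-groups $\Sp(V_d)$ for $d\leq2$ and $\SU(V_d)$ for $d>2$. By the definition of $V^0$ it satisfies strong approximation. The family $(\psi^{-1}\varphi_p)_p$ lies in $G(\mathbb{A}_f)$, and the stabilizer $K$ of $L\otimes\hat\ZZ$ in $G(\mathbb{A}_f)$ is open. So $(\psi^{-1}\varphi_p)_p\in\sigma K$ for some $\sigma\in G(\QQ)$. Then $\psi\sigma(L\otimes\ZZ_p)=L'\otimes\ZZ_p$ for all $p$, and therefore $\psi\sigma(L)=L'$.
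\end{proof}

In the following proofs $L=L_\tau$, and $L'=\ZZ^{2g}$ with $t$ acting as $A$. By Nielsen's theorem, $A$ is induced by a periodic map of type $\tau$ if and only if $L\cong L'$.

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are necessary by Theorem~\ref{cw} and Lemma~\ref{standard}.

Conversely, let $(\delta,\iota)$ be an isomorphism of discriminants. Replacing some of the $\delta_r$ by $t^{-1}\delta_r$ gives another one. So by Proposition~\ref{dyadic2} we may assume that, at the dyadic ideal, $\delta$ is induced by an isometry. If $n$ is even, then $t+1$ lies in the dyadic ideal, and it follows that $\delta$ preserves $\Pf_-$. Thus $\delta$ is oriented. By Proposition~\ref{tame} it is induced by an isometry at every tame ideal as well. Since $V^0=0$, Proposition~\ref{global} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
The new condition is necessary by Proposition~\ref{lines}.

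Conversely, the argument of the complex number $h_\zeta(e_r,e_r)$ is determined by the signature at $\zeta$. So (1) and \eqref{eq:cyclo} give isometries $\delta_r\colon D_r\to D_r'$. Multiplying first $\delta_{m_1}$ by $-1$ and then $\delta_{m_2}$ by $t$, if necessary, we achieve that $\Pf_+$ and $\Pf_-$ are preserved. As $c=1$, this means that $\delta$ is oriented, and Proposition~\ref{tame} takes care of the tame ideals.

At the dyadic ideal we have $N\leq 2$. There is at most one block of kind (c), and $t$ acts on it as $-1$, so that $\lambda=\omega/2$. Hence the $2$-primary linking forms of $L$ and $L'$ are non-degenerate alternating forms on $\FF_2$-vector spaces of the same dimension. They are isometric, and Proposition~\ref{dyadic1} gives an isometry $M\to M'$. Only the eigenvalues $\pm1$ occur in $M$ and $\delta$ is oriented, so this isometry induces $\delta$. Now apply Proposition~\ref{global}.
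\end{proof}

It remains to treat the exceptional types.

\begin{theorem}\label{exceptional}
Let $g\geq2$, let $A\in\Sp(2g,\ZZ)$ have order $n$ and let $\tau$ be exceptional. Put $L=L_\tau$ and $L'=(\ZZ^{2g},A)$. Then $A$ is induced by a periodic map of type $\tau$ if and only if
\begin{enumerate}
\item $\mu_A=\mu_\tau$,
\item $A$ is standard, and
\item there are isometries $\delta_r\colon D_r\to D_r'$ and $\psi^0\colon L^0\to L'^0$ such that, for each prime $p\mid n$, some isometry $L\otimes\ZZ_p\to L'\otimes\ZZ_p$ induces all of them.
\end{enumerate}
There are only finitely many candidates for $(\delta,\psi^0)$.
\end{theorem}
\begin{proof}
Necessity follows as before. For the converse note that $c=1$, and that $\delta$ preserves $\Pf_\pm$ because it is induced by a local isometry. So $\delta$ is oriented. For the same reason $\psi^0$ and $\delta$ agree on the top exterior power of each $V_d\subseteq V^0$.

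Let $p\nmid n$. Then $L\otimes\ZZ_p$ is the orthogonal sum of its projections to the spaces $V_d\otimes\QQ_p$. Since $g_0=0$, we have $V_1=0$, so it is supported at tame ideals. Proposition~\ref{tame} gives an isometry $L\otimes\ZZ_p\to L'\otimes\ZZ_p$ inducing $\delta$, and we replace it by $\psi^0$ on $L^0\otimes\ZZ_p$. Now Proposition~\ref{global} applies.

The isometry group of $L^0$ is finite because $V^0$ is definite at all places. That of $D_r$ consists of the units of norm one in $R_r$, and these are roots of unity.
\end{proof}

\section{Examples}\label{sec:examples}
The first example shows that the hypothesis $4\nmid n$ cannot be dropped from Theorem~\ref{explicit}.

\begin{example}
Let $n=4$ and $L'=\ZZ^2\otimes\ZZ^2$, equipped with the product of the symplectic form on the first factor and the euclidean form on the second. Let $t$ rotate the second factor by a right angle. Then $t^2=-1$ and $\mu(\pm i)=1$. The only type with this signature is $\tau=(0;1,3,2,2)$, and it is not exceptional. Up to a common scalar, $L'$ and $L_\tau$ are both unimodular hermitian lattices of signature $(1,1)$ over $\ZZ[i]$. So $L'$ is standard and has the same line $D_2$ as $L_\tau$.

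However $\lambda(x,x)=\omega(tx,x)/2$, and this vanishes identically for $L'$. On the surface, take an arc from a branch point with $a_i=1$ to one with $a_i=2$. Two opposite lifts form a loop $x$. It meets $tx$ transversally at a fixed point and nowhere else, so $\lambda(x,x)=1/2$. Hence $L'$ is not induced by a periodic map.
\end{example}

In the second example the obstruction is invisible at every prime and in every single eigenlattice.

\begin{example}
Let $n=25$. The ring $\Lambda$ is the fiber product of $\ZZ[t]/(t^5-1)$ and $\ZZ[\zeta_{25}]$ over $F=\FF_5[t]/(t-1)^5$. The units $u\equiv1\bmod(1-t)$ of $F$ with $u\bar u=1$ form a group of order $25$. Choose one that is not a power of $t$, and let $P$ be the invertible $\Lambda$-module obtained by gluing two free modules along $u$. Let $L'=P\oplus\Hom(P,\ZZ)$ with its natural symplectic form.

The lattice $L_\tau$ of type $\tau=(1;1,-1)$ is the hyperbolic plane over $\Lambda$. It is isometric to $L'$ over $\RR$ and over every $\ZZ_p$, and the projections of the two lattices to each $V_d$ are isometric. But the line $D_2'=P\otimes\bar P^{-1}$ is glued along $u^2$. Every unit of $\ZZ[t]/(t^5-1)$ or of $\ZZ[\zeta_{25}]$ is a power of $t$ times a self-conjugate unit. So if $D_2'$ were free, then $u^4=u^2/\bar u^2$ would be a power of $t$, and so would $u$. On the other hand, every type with this signature has $c=1$, so its line $D_2$ is free by Proposition~\ref{lines}. Thus $L'$ gives an element of order $25$ in $\Sp(50,\ZZ)$ that is not induced by a periodic map.
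\end{example}

\begin{thebibliography}{99}
\bibitem{brandhorst-hofmann} S.~Brandhorst and T.~Hofmann, \emph{Finite subgroups of automorphisms of K3 surfaces}, Forum Math. Sigma \textbf{11} (2023), e54.
\bibitem{broughton} S.~A. Broughton and L.~Disney-Hogg, \emph{Explicit homology representation for finite groups acting on Riemann surfaces}, arXiv:2606.13922.
\bibitem{catanese} F.~Catanese, \emph{Cyclic symmetry on complex tori and Bagnera--De Franchis manifolds}, arXiv:1902.01507.
\bibitem{chevalley-weil} C.~Chevalley and A.~Weil, \emph{\"Uber das Verhalten der Integrale 1.~Gattung bei Automorphismen des Funktionenk\"orpers}, Abh. Math. Sem. Univ. Hamburg \textbf{10} (1934), 358--361.
\bibitem{edmonds-ewing} A.~L. Edmonds and J.~H. Ewing, \emph{Surface symmetry and homology}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 73--77.
\bibitem{gilman} J.~Gilman, \emph{Canonical symplectic representations for prime order conjugacy classes of the mapping-class group}, J. Algebra \textbf{318} (2007), 430--455.
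\bibitem{grieder} R.~Grieder, \emph{Geometric representation theory and $G$-signature}, arXiv:math/9811102.
\bibitem{kneser} M.~Kneser, \emph{Strong approximation}, Algebraic Groups and Discontinuous Subgroups, Proc. Sympos. Pure Math., vol.~9, Amer. Math. Soc., 1966, 187--196.
\bibitem{mcmullen} C.~T. McMullen, \emph{Braid groups and Hodge theory}, Math. Ann. \textbf{355} (2013), 893--946.
\bibitem{milnor-duality} J.~Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of Math. (2) \textbf{76} (1962), 137--147.
\bibitem{milnor-whitehead} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.
\bibitem{miranda-morrison} R.~Miranda and D.~R. Morrison, \emph{The number of embeddings of integral quadratic forms.~I, II}, Proc. Japan Acad. Ser. A \textbf{61} (1985), 317--320, and \textbf{62} (1986), 29--32.
\bibitem{nielsen} J.~Nielsen, \emph{Die Struktur periodischer Transformationen von Fl\"achen}, Mat.-Fys. Medd. Danske Vid. Selsk. \textbf{15} (1937), no.~1, 1--77.
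\bibitem{platonov-rapinchuk} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem{scharlau} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.
\bibitem{sjerve-yang} D.~Sjerve and Q.~Yang, \emph{Conjugacy classes of $p$-torsion in $\mathrm{Sp}_{p-1}(\ZZ)$}, J. Algebra \textbf{195} (1997), 580--603.
\bibitem{sjerve-yang-eichler} D.~Sjerve and Q.~Yang, \emph{The Eichler trace of $\ZZ_p$ actions on Riemann surfaces}, Canad. J. Math. \textbf{50} (1998), 620--637.
\bibitem{symonds} P.~Symonds, \emph{The cohomology representation of an action of $C_p$ on a surface}, Trans. Amer. Math. Soc. \textbf{306} (1988), 389--400.
\end{thebibliography}

\end{document}
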